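\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wY}{\widetilde{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{Failure of the law of large numbers and uncomputability for random walks with barrier in series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A step rejected by a random walk with barrier can be passed to a second such walk, then to a third, and so on. This is the First Fit packing algorithm with iid items. We show that for vector steps the number $K_n$ of walks needed to absorb $n$ steps admits no general limit theory, even when the steps take finitely many values. In dimension two $K_n/n$ can approach different limits with positive probabilities. In dimension three it can oscillate forever. In a fixed higher dimension no algorithm can approximate $\limsup \me K_n/n$. The last two results follow from a universality property: the system can be made to perform fictitious play for an arbitrary rational matrix.
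\end{abstract}
\noindent {\em Keywords}: random walk with barrier, zero increments, First Fit, vector packing, fictitious play, undecidability

\section{Introduction}

Fix $b\in\mn^d$ and let $\xi_1,\xi_2,\ldots$ be iid random vectors in $\mn_0^d\setminus\{0\}$ with $\xi_1\leq b$. Inequalities between vectors are coordinatewise. The random walk with barrier $b$ is given by
$$
R_0:=0,\qquad R_n:=R_{n-1}+\xi_n1_{\{R_{n-1}+\xi_n\leq b\}},\quad n\in\mn.
$$
For $d=1$ this is the walk of \cite{IksMoe} with barrier $b+1$.

Now put infinitely many such walks in series. The step $\xi_n$ is offered to the first walk. If it produces a zero increment there, it is offered to the second walk, and so on until it is accepted. If $\zeta_n$ is the number of zero increments produced by $\xi_n$, then
$$
K_n:=1+\max_{i\leq n}\zeta_i
$$
is the number of walks that have left the origin after $n$ steps.

The single walk is motivated in \cite{MarVer} by a bus and by a server which turn down the requests that do not fit. A company with many buses, or a centre with many servers, tries the next unit instead, and $K_n$ is the number of units it needs. The coordinates are resources such as seats and luggage space, or memory and processor time. In computer science the rule is known as First Fit for vector bin packing \cite{GGJY}.

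For one walk in dimension one there is a rich limit theory as the barrier grows. Limit laws for the number of jumps were found in \cite{IksMoe,HaasMie}. The number of zero increments obeys a law of large numbers \cite{IksNeg} and a central limit theorem \cite{MarVer} for heavy-tailed steps. A general renewal approximation is developed in \cite{AlsMar}.

For walks in series the first question is whether $K_n/n$ converges to a constant, and how to find this constant. For the optimal packing the answer is classical: the limit exists, and for finitely many step values it is the value of a linear programme. First Fit, in contrast, has been analysed for special families of laws, see for example \cite{AlbMit,CJSW}, and its average performance is defined through an upper limit \cite{CJKOSW}. We show that for vector steps the question has a negative answer in three ways.

\begin{thm}\label{thm1}
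Let $d=2$, $b=(10,2)$, and let $\xi_1$ take the values $(5,1)$, $(2,0)$, $(0,1)$ with probabilities proportional to $1000$, $101$, $50$. There are constants $c_1<c_2$ such that $\mmp\{K_n/n\to c_i\}>0$ for $i=1,2$.
\end{thm}

\begin{thm}\label{thm2}
For $d=3$ there are a barrier and a step law such that
$$
\mmp\Big\{\liminf_{n\to\infty}K_n/n<\limsup_{n\to\infty}K_n/n\Big\}>0.
$$
\end{thm}

\begin{thm}\label{thm3}
There is a dimension $d$ in which no algorithm, given a barrier, a step law with rational probabilities and a rational $\varepsilon>0$, returns a number within $\varepsilon$ of $\limsup_{n\to\infty}\me K_n/n$. The same holds for the lower limit.
\end{thm}

Since the limit for the optimal packing is computable, the asymptotic expected performance ratio of First Fit is uncomputable as well. All walks start at the origin, so no initial state forms part of the input. The dimension in Theorem \ref{thm3} is large, and we have not tried to reduce it. Our constructions need incomparable steps and leave the case $d=1$ open.

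The main new ingredient is Proposition \ref{main_prop}. It shows that, for suitable step laws, the space wasted in the $d$ coordinates evolves by Brown's fictitious play \cite{Brown} with a prescribed matrix. The rest builds on known ideas. Cycling of fictitious play was discovered by Shapley \cite{Shapley}, and the spiral used below is that of Bernard and El Kharroubi \cite{BerKha}. Gamarnik \cite{Gam} proved undecidability for walks in an orthant with freely chosen transitions on the faces. Gamarnik and Katz \cite{GamKatz} simulated a counter machine, driven by a cyclic clock, in the noiseless Skorokhod problem with a given initial state. Our Appendix follows their plan, with an expanding clock to overcome the noise and with a piecewise linear coding of machines in the spirit of \cite{KCG,SieSon}. Related phenomena are known for probabilistic vector addition systems \cite{BKKN}, Hawkes processes \cite{BaeKre} and replicator dynamics \cite{AFP,Hirota}. We know of no earlier result of this kind for First Fit.

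Section \ref{fronts} describes the system walk by walk and introduces the step laws. Section \ref{proofs} contains the proofs. Two deterministic lemmas on fictitious play are placed in the Appendix.

\section{Fronts and fictitious play}\label{fronts}

Let the steps of each value $s$ arrive according to independent Poisson processes $\Pi_s$ with rates $\lambda_s$ proportional to $\mmp\{\xi_1=s\}$. This does not change the law of $(K_n)$. The \emph{front} $T_k(s)$ is the first time at which none of the walks $1,\ldots,k$ can accept $s$, and $T_0(s):=0$. A step $s$ is offered to walk $k+1$ exactly when it arrives after $T_k(s)$. Hence the first $k$ walks accept in total
$$
N_k(s)=\Pi_s(T_k(s))
$$
steps $s$. Also, $s\leq s'$ implies $T_k(s)\geq T_k(s')$.

Let $\cF_k$ be generated by the values and arrival times of the steps accepted by the first $k$ walks. Rejected steps do not influence a walk. So, by the strong Markov property and induction on $k$, the processes $\Pi_s$ restricted to $(T_k(s),\infty)$ are independent Poisson processes given $\cF_k$. A similar bin-by-bin view appears in \cite{CofSto}.

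For a vector $x$ write $\min x$ for its least coordinate and $|x|$ for its $\ell_1$-norm. Let $e_l$ be the unit vectors and $\one:=(1,\ldots,1)$. Let $S$ be a $d\times d$ matrix and $(\delta_k)$ a nondecreasing sequence. A sequence $(Y_k)_{k\geq0}$ with $Y_0=0$, increments in $[0,1]^d$ and $|Y_k|\to\infty$ is a \emph{play of $S$ from $x_0$ with tolerance $\delta_k$} if, with $x_k:=x_0+SY_k$,
$$
Y_{k+1}(j)>Y_k(j)\quad\text{only if}\quad x_k(j)\leq\min x_k+\delta_k.
$$
When $Y_{k+1}(j)>Y_k(j)$ we say that $j$ is \emph{played} at step $k$. Thus one always plays a strategy whose accumulated loss is nearly minimal. Adding a constant to a column of $S$ does not change the set of plays.

We now attach step laws to a rational matrix $S$, with $d\geq2$. Put $S_{l0}:=-\sum_{j=1}^dS_{lj}$, and fix a rational $\kappa\in(0,1]$ such that $(d+1)\kappa|S_{lj}|\leq1/2$ for all $l$ and $0\leq j\leq d$. Take a large integer $L$ and a rational vector $z\in[0,2]^d$, and set
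$$
M:=L^{10},\qquad\tau:=L^9,\qquad b_l:=M+\lfloor\kappa\tau z_l\rfloor.
$$
There are three kinds of steps.
\begin{itemize}
\item The \emph{small} steps $s_l:=2e_l$, each of rate $\lambda:=2-1/(d+1)$.
\item The \emph{medium} step $m:=5\cdot\one$, of rate $\mu:=3/5$.
\item The \emph{large} steps $b-g$, of total rate $1$. The \emph{gap} $g$ is random:
$$
g_l:=7-2\cdot1_{\{\iota=l\}}+\beta_l.
$$
Here $\iota$ is uniform on $\{0,\ldots,d\}$ and, given $\iota=j$, the $\beta_l\in\{0,1\}$ are independent with $\mmp\{\beta_l=1\mid\iota=j\}=(1+(d+1)\kappa S_{lj})/2$.
\end{itemize}
Note that $s_l\leq m\leq b-g$ and $\me\beta_l=1/2$, so that
\begin{equation}\label{balance}
\me g_l=3+2\lambda+1/2.
\end{equation}
A walk accepts at most one large step, and along with it at most one medium step.

Let $U_k$ be the number of walks among the first $k$ that never accept a large step, and let $\sigma:=\inf\{k:U_k=1\}$.

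\section{Proofs}\label{proofs}

In this section $C$ and $c$ are positive constants that may change from line to line. They, and the constants in $O(\cdot)$, depend only on $S$ and $\kappa$. Let $\Lambda:=1+\mu+d\lambda$ be the total rate.

\begin{assertion}\label{main_prop}
For all sufficiently large $L$ and all $z$ the following holds.

{\rm(a)} Almost surely $K_n-U_{K_n}\sim n/\Lambda$ and $\limsup_kU_k/k\leq C/M$.

{\rm(b)} The law of $\sigma$ does not depend on $L$ and $z$, and $\mmp\{\sigma<\infty\}>0$.

{\rm(c)} There are events $\Omega_L\subset\{\sigma<\infty\}$ with $\mmp(\{\sigma<\infty\}\setminus\Omega_L)\to0$ as $L\to\infty$, uniformly in $z$. On $\Omega_L$ there is a play $(Y_k)$ of $S$ from $\tau z$, with $Y_\sigma=0$ and tolerance
$$
\delta_k=C(\tau+|Y_k|)^{2/3}+CL^{-1}|Y_k|1_{\{U_k\geq2\}},
$$
such that $k\leq C(M+|Y_k|)$. Moreover, for $k\geq\sigma$ the quantity $\psi_k:=MU_k/\kappa+\min x_k$ satisfies
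\begin{equation}\label{reflect}
\psi_k\geq-\delta_k,\qquad\text{and}\qquad U_{k+1}>U_k\ \text{ only if }\ \psi_k\leq\delta_k.
\end{equation}
\end{assertion}

\begin{proof}
\emph{Step 1: irregular walks.} A walk is \emph{opened} by its first step. Call an opened walk \emph{pending} while it can accept some large step. Only a walk opened by a small or medium step can be pending. A pending walk can accept any small or medium step, so at most one walk is pending at a time. Consequently $K_n-U_{K_n}$ differs by at most one from the number of large steps among $\xi_1,\ldots,\xi_n$. This gives the first claim in (a).

For given arrivals, the evolution of a walk does not depend on $b$ unless it ceases to be pending without a large step. Hence $\sigma$ does not depend on $b$. If the first two steps are medium, then $\sigma=1$, because $10>8\geq g_l$. This proves (b).

Call a walk \emph{regular} if it is opened by a large step while no walk is pending. Let $I_k$ be the number of irregular walks among the first $k$. When a pending period begins, no earlier walk can accept $m$. The period therefore ends at the latest with the second subsequent medium step.

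Let $\nu_i$ be the number of large steps arriving in the $i$th pending period. Given the past, $\nu_i$ is dominated by the number of large arrivals before the second medium one, and $\nu_i=0$ with probability at least $(\mu/(1+\mu))^2$. If $J$ of the first $k$ walks were ever pending, then
$$
I_k\leq\sum_{i\leq J}(1+\nu_i),\qquad U_k\geq\sum_{i\leq J}1_{\{\nu_i=0\}}.
$$
For a large constant $C_1$, the variables $1+\nu_i-C_11_{\{\nu_i=0\}}$ have conditional means at most $-1$ and uniformly exponential tails. The exponential supermartingale inequality shows that $\sup_k(I_k-C_1U_k)$ has an exponential tail, uniformly in $L$ and $z$.

\emph{Step 2: wasted space.} Small steps eventually fill every walk, leaving in coordinate $l$ a waste $w(l)\in\{0,1\}$. Let $W_k(l)$ be the total waste of the first $k$ walks.

Consider walk $k+1$. Let $a(l)$ be the number of steps $s_l$ offered to it before the first medium step is offered. The walk is regular exactly when the first step offered is large and arrives after the fronts $T_k$ of all large steps. Given $\cF_k$, this event and the vector $a$ are independent of the gap of the first large step arriving after these fronts.

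Suppose the walk is regular. It misses the medium step exactly when $\max a\geq2$, or $\iota\neq0$ and $a(\iota)\geq1$. By parity, $w(l)=1-\beta_l$ if it misses the medium step, and $w(l)=\beta_l$ otherwise. Furthermore,
$$
\me(1-2\beta_l)1_{\{\iota=j\}}=-\kappa S_{lj},\qquad\sum_{j=0}^dS_{lj}=0.
$$
So the case $\max a\geq2$ contributes nothing on average, and
\begin{equation}\label{waste}
\me\big[(w(l)-1/2)1_{\{\rm regular\}}\,\big|\,\cF_k\big]=-\kappa(S\pi_k)(l),
\end{equation}
where $\pi_k(j):=\mmp\{\text{regular},\ a(j)=\max a=1\mid\cF_k\}$.

When the first small step is offered, the front $T_k(m)$ has already passed. The next small or medium step offered is thus medium with probability at least $\mu/(\mu+d\lambda)$. Therefore
\begin{equation}\label{miss}
\mmp\{\text{regular, without a medium step}\mid\cF_k\}\leq C_2|\pi_k|
\end{equation}
with $C_2:=1+d\lambda/\mu$. Define
$$
\wY_k(j):=\sum_{i<k}\pi_i(j)1_{\{T_i(s_j)\leq T_i(m)+i^{0.6}\}}.
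$$
Since $\pi_i(j)\leq\exp(-\mu(T_i(s_j)-T_i(m)))$, the indicators change the sum by at most a constant.

Let $B_k$ count the regular walks without a medium step among the first $k$. Let $\Xi\geq1$ be the least number such that, for all $s,t,k,l$,
\begin{gather*}
|\Pi_s(t)-\lambda_st|\leq t^{0.6}+\Xi,\qquad I_k\leq C_1U_k+\Xi,\qquad B_k\leq C_2|\wY_k|+k^{0.6}+\Xi,\\
|W_k(l)-k/2+\kappa(S\wY_k)(l)|\leq I_k+k^{0.6}+\Xi.
\end{gather*}
By Step 1, \eqref{waste}, \eqref{miss} and Azuma's inequality, $\Xi$ is finite and tight, uniformly in $L$ and $z$. The rest of the proof is deterministic.

\emph{Step 3: the fronts.} Put $\varrho_k:=(M+k+MU_k)^{0.6}+\Xi$. As $N_k(s)\leq C(k+MU_k)$, we have
\begin{equation}\label{lln}
N_k(s)=\lambda_sT_k(s)+O(\varrho_k).
\end{equation}
Likewise, every $\Pi_s$ has two arrivals within time $O(\varrho_k)$ after any front $T_k(s')$.

Let $T_k^*$ be the least of the fronts $T_k$ of large steps. At time $T_k^*$ the first $k$ walks are open and at most one of them is pending. So the front of a large step $s$ does not exceed the next arrival of $s$, and it equals $T_k^*+O(\varrho_k)$. In particular,
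\begin{equation}\label{large}
k-U_k=T_k^*+O(\varrho_k).
\end{equation}

We claim that
\begin{equation}\label{tight}
\min_lT_k(s_l)=T_k(m)+O(\varrho_k).
\end{equation}
Before time $T_{k-1}(m)$ only large steps are offered to walk $k$, and they leave room for $m$. Hence at time $T_k(m)$ this walk has room less than $5$ in some coordinate $l$. There are two cases.
\begin{itemize}
\item[(i)] $T_{k-1}(s_l)\leq T_k(m)$. After time $T_k(m)$ the walk accepts at most two more steps $s_l$, so $T_k(s_l)\leq T_k(m)+O(\varrho_k)$.
\item[(ii)] $T_{k-1}(s_l)>T_k(m)$. Then coordinate $l$ was filled without small steps. If the walk has a large step, it has one medium step and at most one of each $s_j$. Otherwise it has at least $(M-4)/5$ medium steps and at most $M/4+2$ of each $s_j$. Either way, this walk does not increase $N(s_j)/\lambda-N(m)/\mu$ for any $j$.
\end{itemize}
Start from the last index up to $k$ for which (i) occurs, or from $0$ if there is none, and apply \eqref{lln}. This gives the upper bound in \eqref{tight}. The lower bound holds because $s_l\leq m$.

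Let $\Gamma_k$ be the sum of the gaps of the large steps in the first $k$ walks. Counting volume in coordinate $l$ gives
$$
5N_k(m)+2N_k(s_l)=\Gamma_k(l)+b_lU_k-W_k(l),
$$
and $\Gamma_k(l)=T_k^*\,\me g_l+O(\varrho_k)$. Put
$$
Z_k(l):=b_lU_k+\kappa(S\wY_k)(l),\qquad r_k:=U_k+\varrho_k.
$$
Using \eqref{balance}, \eqref{lln}, \eqref{large} and the definition of $\Xi$, we obtain
$$
3(T_k(m)-T_k^*)+2\lambda(T_k(s_l)-T_k^*)=Z_k(l)+O(r_k).
$$
Together with \eqref{tight} this yields
\begin{align}
(3+2\lambda)(T_k(m)-T_k^*)&=\min Z_k+O(r_k),\label{lag1}\\
2\lambda(T_k(s_l)-T_k(m))&=Z_k(l)-\min Z_k+O(r_k).\label{lag2}
\end{align}

By \eqref{lag2}, $\wY_{k+1}(j)>\wY_k(j)$ only if $Z_k(j)\leq\min Z_k+Cr_k$. By \eqref{lag1}, always $\min Z_k\geq-Cr_k$. If $U_{k+1}>U_k$, then walk $k+1$ is opened after time $T_k(m)$ and before any large step is offered to it. So $T_k(m)\leq T_k^*+O(\varrho_k)$, and $\min Z_k\leq Cr_k$.

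\emph{Step 4: conclusion.} The last inequality gives $MU_k\leq C(|\wY_k|+U_k+\varrho_k)$ whenever $U_{k+1}>U_k$. For large $L$ the terms $U_k$ and $(MU_k)^{0.6}$ on the right can be absorbed in the left side. Applying this at the last increase of $U$ before $k$, we get for all $k$
\begin{equation}\label{Ubound}
M(U_k-1)\leq C\big(|\wY_k|+(M+k)^{0.6}+\Xi\big).
\end{equation}
Since $|\wY_k|\leq dk$, this completes the proof of (a).

By \eqref{lln}, \eqref{large} and \eqref{lag1}, $N_k(m)\leq\mu k+C(MU_k+|\wY_k|+\varrho_k)$. On the other hand, $B_k\geq k-N_k(m)-I_k$. As $\mu<1$, the bound on $B_k$ and \eqref{Ubound} imply
$$
k\leq C(M+|\wY_k|+\Xi).
$$

Set $\Omega_L:=\{\Xi\leq L^6,\ \sigma\leq L^6\}$ and $Y_k:=\wY_{k\vee\sigma}-\wY_\sigma$. By (b) and the tightness of $\Xi$, these events have the required probability. On $\Omega_L$ we have $|Y_k-\wY_k|\leq dL^6$, and so $k\leq C(M+|Y_k|)$. In particular $|Y_k|\to\infty$. For large $L$, \eqref{Ubound} now shows that $M(U_k-1)\leq C|Y_k|$ when $U_k\geq2$. Since $M^{0.6}=L^6=\tau^{2/3}$, it follows that for $k\geq\sigma$ both $r_k$ and
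$$
\big|Z_k/\kappa-(MU_k/\kappa)\one-\tau z-SY_k\big|
$$
are at most $C(\tau+|Y_k|)^{2/3}+CL^{-1}|Y_k|1_{\{U_k\geq2\}}$. The three statements at the end of Step 3 then become the assertions of (c).
\end{proof}

Because $K_n$ runs through all positive integers, part (a) implies that almost surely
\begin{equation}\label{transfer}
\limsup_{n\to\infty}\frac{\Lambda K_n}{n}=\Big(1-\limsup_{k\to\infty}\frac{U_k}{k}\Big)^{-1},
\end{equation}
and the same holds for lower limits. Note also that, for any $\varepsilon>0$, we have $\delta_k\leq\varepsilon(\tau+|Y_k|)$ once $L$ is large.

\subsection{Proof of Theorem \ref{thm1}}

Write $\sG=(5,1)$, $\sA=(2,0)$ and $\sB=(0,1)$. All frequencies below are counted per $1151$ steps.

First delete the steps $\sA$. The walks then take the remaining steps in consecutive pairs, so they are opened with frequency $525$. A complete pair with $0$, $1$ or $2$ steps $\sB$ leaves room for $0$, $2$ or $5$ steps $\sA$. Such room is created with frequency
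$$
525\Big(2\cdot\frac{40}{441}+5\cdot\frac1{441}\Big)>101.
$$
By the strong law, for a large $r$ the following has positive probability: the number of steps $\sA$ never exceeds $5r$ plus the room in the pairs completed so far. Precede such a sequence by $2r$ steps $\sB$, which also has positive probability. Then every $\sA$ lands in a complete pair and affects neither $\sG$ nor $\sB$. Thus $K_n/n\to c_1:=525/1151$ with positive probability.

Next delete the steps $\sB$ instead. Call a walk finished if it cannot accept $\sA$. A finished walk contains $\sG\sG$, $\sG\sA\sA$ or five steps $\sA$. The oldest unfinished walk takes every $\sA$, so later walks contain only steps $\sG$, and at most two open walks are unfinished. Their contents form a finite Markov chain, which reaches the empty state from every state. Hence walks of the second and third kind are finished with constant frequencies $p$ and $q$, and $2p+5q=101$.

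A walk opened by $\sA$ is offered all subsequent steps. It is of the third kind only if the next two steps are $\sA$. Therefore $q\leq1101(101/1101)^3<1$. Room for $\sB$ is thus created with frequency
$$
p+2q=(101-q)/2>50,
$$
and it lies in walks that precede all unfinished ones. Argue as before, now with $5r$ initial steps $\sA$. With positive probability every $\sB$ lands in a finished walk, and then
$$
K_n/n\to c_2:=\frac{1000+p+2q}{2\cdot1151}>c_1.\eqno\qed
$$

\subsection{Proof of Theorem \ref{thm2}}

Take the matrix $R$ and the vector $z$ of Lemma \ref{clock} with empty layers, so that $d=3$. Let $S$ be $R$ with $2$ subtracted from the column of $c_1$. Take $L$ so large that $\mmp(\Omega_L)>0$ and that the $\varepsilon$ of Lemma \ref{clock} can be chosen small.

On $\Omega_L$ the sequence $(Y_k)$ is also a play of $R$. In the notation of the lemma,
$$
\psi_k=MU_k/\kappa+\phi_k,\qquad\phi_k:=t_k-2Y_k(c_1).
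$$
During phase $n$ the increment of $\phi$ is $-\Delta t+O(\varepsilon\tau_n)$ if $n\equiv1\pmod3$, and $\Delta t+O(\varepsilon\tau_n)$ otherwise.

Let $n\equiv1\pmod 3$ be large. Since $\tau_{i+1}=(4+O(\varepsilon))\tau_i$, we have $\phi\leq-\tau_n/2$ at the end of phase $n$. By \eqref{reflect}, at this moment $MU/\kappa\geq\tau_n/3$ and $\psi\geq-O(\varepsilon\tau_n)$. Consequently $\psi\geq3\tau_n$ throughout phase $n+2$. By \eqref{reflect} again, $U$ is constant during that phase.

Let $k'<k''$ be its first and last steps. Then $k''\leq C(M+|Y_{k''}|)\leq C\tau_n$ and $k''-k'\geq Y_{k''}(c_3)-Y_{k'}(c_3)\geq\tau_n$. Thus
$$
\frac{U_{k'}}{k'}-\frac{U_{k''}}{k''}=\frac{U_{k'}(k''-k')}{k'k''}\geq\frac cM.
$$
So $U_k/k$ does not converge on $\Omega_L$, and \eqref{transfer} finishes the proof.\qed

\subsection{Proof of Theorem \ref{thm3}}

Take $R$ and $h$ from Lemma \ref{machine}. Obtain $S$ from $R$ by subtracting $2$ from column $h$ and adding $1$ to all other columns. For an input $n_0$ of the machine, take $z$ from the lemma and $L:=2^{n_0}L_1$, where $L_1$ is a large constant. The barrier and the step law are computable from $n_0$, and $d$ is fixed.

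We work on $\Omega_L$. As long as $Y_k(h)=0$, we have $\min x_k\geq|Y_k|$, and hence $\psi_k\geq M+|Y_k|>\delta_k$ for $k\geq\sigma$. By \eqref{reflect}, $U$ stays equal to $1$ during this time. The tolerance therefore meets the conditions of Lemma \ref{machine}.

If the machine does not halt, then $h$ is never played and $U_k/k\to0$. If it halts, then eventually only $h$ is played, so $\min x_k+|Y_k|$ is bounded above. By \eqref{reflect}, $MU_k/\kappa\geq|Y_k|/2$ for large $k$. Since $k\leq C(M+|Y_k|)$, we get $\liminf U_k/k\geq c/M$.

Put $p:=\mmp\{\sigma<\infty\}$ and $\varepsilon_L:=\mmp(\{\sigma<\infty\}\setminus\Omega_L)$. On $\{\sigma=\infty\}$ we have $U\equiv0$, and always $\limsup U_k/k\leq C/M$. As $K_n/n\leq1$, Fatou's lemma and \eqref{transfer} give
\begin{align*}
\limsup_{n\to\infty}\Lambda\,\me K_n/n&\leq1+C\varepsilon_L/M&&\text{if the machine does not halt},\\
\liminf_{n\to\infty}\Lambda\,\me K_n/n&\geq1+c(p-\varepsilon_L)/M&&\text{if it halts}.
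\end{align*}
For large $L_1$ there is a rational $\gamma>0$, independent of $n_0$, such that the first bound is at most $1+\gamma/M$ and the second is at least $1+2\gamma/M$. Approximating either limit of $\me K_n/n$ within $\gamma/(3\Lambda M)$ would therefore decide whether the machine halts on $n_0$. This is impossible.\qed

\section{Appendix}

Let the indices consist of $c_1,c_2,c_3$ and three disjoint, possibly empty, \emph{layers} $\cL_1,\cL_2,\cL_3$. Subscripts are taken modulo $3$. Let $R$ be the identity matrix plus a matrix $A\geq0$ with
$$
A(c_{q-1},c_q)=5,\qquad A(l,c_{q+1})=2,\quad A(l,c_{q+2})=\alpha_l\geq1\quad(l\in\cL_q).
$$
The entries $A(l,i)$ with $l$ and $i$ in different layers are arbitrary, and all other entries vanish. Let $z(c_1)=z(c_3)=0$ and $z(c_2)=1$. Let $z$ take values in $[1/2,2]$ on $\cL_1$, and equal $1/4$ on $\cL_2$ and $0$ on $\cL_3$.

For a play of $R$ from $\tau z$ put $t_k:=\min x_k$ and $D_k:=x_k-t_k\one\geq0$. Phase $1$ begins at step $0$. Phase $n$, with $q\equiv n\pmod3$, ends and phase $n+1$ begins at the first step $k$ with $D_k(c_{q+1})\leq\delta_k$. Let $\tau_n$ and $v_l$ be the values of $D(c_{q+1})$ and $D(l)$ at the beginning of phase $n$. Let $\Delta$ denote increments since then, and let $\bar\delta_n$ be one plus the tolerance at the end of the phase. In the next lemma constants depend only on $A$.

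\begin{lemma}\label{clock}
Suppose that $\delta_k\leq\varepsilon(\tau+|Y_k|)$, where $\varepsilon$ is small enough and $\tau\geq1/\varepsilon$. Then all phases are finite. Throughout phase $n$ we have $\tau+|Y|\leq C\tau_n$ and
$$
\Delta Y(c_q)=\Delta t+O(\bar\delta_n),\qquad\Delta Y(l)=(\Delta t-v_l)^++O(\bar\delta_n)\quad(l\in\cL_q),
$$
while $\Delta Y(i)=O(\bar\delta_n)$ for all other $i$. At its end $\Delta t=\tau_n+O(\bar\delta_n)$ and $\tau_{n+1}=4\tau_n+O(\bar\delta_n)$.
\end{lemma}

\begin{proof}
The sequence $t_k$ is nondecreasing and has bounded increments. Looking at the last step at which $j$ was played, we see that $Y_k(j)\leq t_k+\delta_k+1$. Hence
\begin{equation}\label{Yt}
\tau+|Y_k|\leq C(\tau+t_k),
\end{equation}
and $t_k\to\infty$.

We show by induction that at the beginning of phase $n$ we have $\tau+t\leq2\tau_n$, that $D(c_q)$ and $D(c_{q-1})$ are at most $\bar\delta_n$, and that $D\geq\tau_n/5$ on $\cL_{q+1}$. This is true for $n=1$. Follow phase $n$ while $\Delta t\leq2\tau_n$, and let $\delta$ be one plus the largest tolerance in this stretch. By \eqref{Yt}, $\delta\leq C\varepsilon\tau_n$.

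The index $c_{q+1}$ is not played. So $x(c_q)$ grows only when $c_q$ itself is played, whence $D(c_q)\leq\delta$ and $\Delta Y(c_q)=\Delta t+O(\delta)$. On $\cL_{q+1}$ this gives $D\geq\tau_n/5-O(\delta)$, so that layer is not played. For $i\in\cL_{q-1}\cup\{c_{q-1}\}$ it gives
\begin{equation}\label{released}
D(i)\geq\Delta Y(i)+\Delta t-O(\delta).
\end{equation}
Using \eqref{released} at the last step at which $i$ is played, we get $\Delta Y(i)=O(\delta)$.

It follows that $D(c_{q+1})=\tau_n-\Delta t+O(\delta)$ and $D(c_{q-1})=4\Delta t+O(\delta)$. Thus the phase ends with $\Delta t=\tau_n+O(\delta)$, and $\tau_{n+1}=4\tau_n+O(\delta)$.

For $l\in\cL_q$ we have $D(l)=v_l+\Delta Y(l)-\Delta t+O(\delta)$. This is always nonnegative, and it is at most $\delta$ when $l$ is played. The formula for $\Delta Y(l)$ follows. Finally, these estimates and \eqref{released} give the induction hypothesis for $n+1$.
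\end{proof}

A two-counter machine has a finite set of states and two counters in $\mn_0$. An instruction reads the state and which counters are zero, changes the state, and changes each counter by at most one. By Minsky's theorem \cite{Minsky} there is such a machine for which it is undecidable whether the halting state $j_*$ is reached from the initial counters $(n_0,0)$. We fix this machine and make $j_*$ absorbing.

\begin{lemma}\label{machine}
There are a rational matrix $R\geq0$ with unit diagonal, an index $h$, a number $\varepsilon>0$ and a computable map from $n_0$ to rational vectors $z\in[0,2]^d$ with the following property. For every $C'$ there is $\tau_*$ such that, if $\tau\geq8^{n_0}\tau_*$, every play of $R$ from $\tau z$ with
$$
\delta_k\leq\varepsilon(\tau+|Y_k|)\ \text{ always},\qquad\delta_k\leq C'(\tau+|Y_k|)^{2/3}\ \text{ while }Y_k(h)=0,
$$
never plays $h$ if the machine does not halt on $n_0$, and eventually plays only $h$ if it does.
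\end{lemma}

\begin{proof}
\emph{Step 1: a stable recursion.} Say that $(\omega,\chi_1,\chi_2)$ represents the configuration $(j,n_1,n_2)$ if $\|\omega-e_j\|_\infty\leq1/4$ and $|2^{n_i}\chi_i-1|\leq1/4$ for $i=1,2$. Let $f(x):=x^+-(x-1)^+$, $\eta_i^1:=f(8\chi_i-5)$ and $\eta_i^0:=1-\eta_i^1$. For an instruction $r=(j,\epsilon_1,\epsilon_2)$, where $\epsilon_i=1$ means that counter $i$ is zero, put
$$
\gamma_r:=f(3\omega_j+3\eta_1^{\epsilon_1}+3\eta_2^{\epsilon_2}-7).
$$
On a representing vector, $\gamma_r$ is $1$ for the current instruction and $0$ for all others. Let $j(r)$ be the new state, and let $a_i(r)\in\{1/2,1,2\}$ be the factor by which $2^{-n_i}$ changes. The map
$$
\Phi:\qquad\omega\mapsto\sum_r\gamma_re_{j(r)},\qquad\chi_i\mapsto\sum_r\big(a_i(r)\chi_i-3(1-\gamma_r)\big)^+
$$
performs one instruction. It removes the error in $\omega$ and preserves the relative errors in $\chi_i$.

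We let $\Phi$ act on the positive part of its argument, which is again a representing vector. Since $x=x^+-(-x)^+$, it is a composition of some number $p$ of rational maps of the form $w\mapsto W_iw^++o_i$. Arrange them cyclically into a single map $w\mapsto Ww^++o$ on $p$ blocks. Let the blocks of $w_0$ be the successive intermediate values of $\Phi$ at the exact initial configuration, block $0$ being that configuration itself. Suppose that
\begin{equation}\label{rnn}
w_{m+1}=Ww_m^++o+O(\eta4^{-m}).
\end{equation}
All the maps are Lipschitz, so block $0$ of $w_{m+p}$ is the image under $\Phi$ of block $0$ of $w_m$, up to $O(\eta4^{-m})$. The counters at time $m$ are at most $n_0+m$. Hence the relative errors in $\chi_i$ add up to $O(\eta2^{n_0})$.

Thus, if $\eta2^{n_0}$ is small, block $0$ of $w_m$ represents the configuration after $\lceil m/p\rceil$ instructions, with an error $O(\eta)$ in $\omega$. Moreover, $\|w_m\|_\infty\leq B-1$ for an integer $B$ independent of $n_0$.

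\emph{Step 2: the layers.} We use a matrix as in Lemma \ref{clock}, except that one index $h\in\cL_2$ has $A(i,h)=2$ for all $i\neq h$. This column is irrelevant until $h$ is played, so the estimates of Lemma \ref{clock} hold up to that step. There $\bar\delta_n=O(\tau_n^{2/3})$, which implies $\tau_n\geq c4^n\tau$.

Fix a small rational $\rho>0$. For $l\in\cL_q$ and a phase $n\equiv q$ define $u(l):=(1-v_l/\tau_n)/\rho$. Up to $O(\bar\delta_n)$, in this phase $Y(l)$ increases by $\rho\tau_nu(l)^+$ and $D(l)$ ends at $\rho\tau_nu(l)^-$. Adding the contributions of the next two phases, we find that the value three phases later is
\begin{equation}\label{layer}
\begin{split}
u'(l)=\theta_l-\frac{u(l)^-}{64}&-\frac1{16}\sum_{i\in\cL_{q+1}}A(l,i)u(i)^+\\
&-\frac14\sum_{i\in\cL_{q+2}}A(l,i)u(i)^++O(\tau_n^{-1/3}),
\end{split}
\end{equation}
as long as the $u$'s stay bounded. Here $\rho\theta_l=15/16-(\alpha_l-1)/4$. So any rational offsets $\theta_l$ and any nonnegative rational weights can be realized, provided that $\rho$ is then chosen small enough.

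Let $\cL_1$ index the coordinates of a pair $(w,\bar w)$. Give each $i\in\cL_1$ copies $i'\in\cL_2$ and $i''\in\cL_3$, with offsets and weights such that
$$
u(i')=B+1-u(i)^+,\qquad u(i'')=B+2-u(i')^+
$$
up to the error terms. While $|u(i)|\leq B$, both values are positive and $u(i'')=1+u(i)^+$. Through these copies, $\cL_1$ can receive $u(i)^+$ with a weight of either sign. We choose the weights so that, over three phases, \eqref{layer} reads
\begin{align*}
w_{m+1}&=Ww_m^++o+(\bar w_m^+-w_m^-)/64+O(\tau^{-1/3}4^{-m}),\\
\bar w_{m+1}&=-Ww_m^+-o+(w_m^+-\bar w_m^-)/64+O(\tau^{-1/3}4^{-m}).
\end{align*}

Take $\rho\leq1/(2B)$ and $z:=1-\rho(w_0,-w_0)$ on $\cL_1$. The values of $z$ on $\cL_2$ and $\cL_3$ are those for which \eqref{layer} also holds at the first use of these layers, with $u(l)^-=0$.

Adding the two recursions shows that $w_m+\bar w_m$ is divided by $64$ at each step, up to the error term. Hence it is $O(\tau^{-1/3}4^{-m})$. Since $|\bar w^+-w^-|\leq|w+\bar w|$, we obtain \eqref{rnn} with $\eta=\tau^{-1/3}$. For $\tau\geq8^{n_0}\tau_*$, Step 1 applies and supplies the required bounds by induction on $m$.

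\emph{Step 3: halting.} Give $h$ the offset $1/2$ and weight $1$ on each $\omega_j^+$, $j\neq j_*$, in block $0$ of $w$. While the machine runs, \eqref{layer} gives $u(h)\in[-1,-1/4]$. Then $D(h)\geq\rho\tau_n/5$ throughout the corresponding phase $n$, and in the next two phases $D(h)$ does not drop by more than $O(\tau_n^{2/3})$. So $h$ is not played. This settles the case without halting.

If the machine halts, there is a first phase $n\equiv2$ with $u(h)\in[1/4,3/4]$. Since $D(h)\geq0$, the index $h$ is played in this phase. At the first step $k_0$ at which this happens, $\Delta t=(1-\rho u(h))\tau_n+O(\tau_n^{2/3})$. By the proof of Lemma \ref{clock},
$$
D_{k_0}\geq\rho\tau_n/5\quad\text{on}\quad P:=\{c_1,c_3\}\cup\cL_1.
$$
The set $P$ contains every $i$ with $A(h,i)>0$.

Now let $\Delta$ denote increments since step $k_0$. As long as no index of $P$ is played, $D(h)\geq0$ gives $\Delta Y(h)\geq\Delta t-\delta_{k_0}$. Therefore
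$$
D(i)\geq D_{k_0}(i)+\Delta t-2\delta_{k_0}\qquad\text{for all }i\neq h.
$$
The bound \eqref{Yt} remains valid, so the tolerance is at most $C\varepsilon(\tau_n+\Delta t)$. If $\varepsilon$ is small compared with $\rho$, no index of $P$ is ever played again. Once $\Delta t\geq\tau_n$, only $h$ is played.
\end{proof}

\end{document}
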